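\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Infinite semibricks without extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\uk}{\underline{k}}
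\newcommand{\wt}{\widetilde}

\begin{document}

\begin{abstract}
We construct, over any field and for any $d\geq 1$, a finite--dimensional
algebra with infinitely many pairwise Hom--orthogonal bricks between which
$\Ext^1,\ldots,\Ext^d$ all vanish. This answers a question of Mousavand
and Paquette in the negative. The algebra has global dimension $d+1$, the
least possible value, and the bricks are stable for a common weight. For
$d=1$ we also give an example with only two simple modules.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Let $A$ be a finite--dimensional algebra with $n$ simple modules. This
paper is concerned with how large a semisimple, extension--closed abelian
subcategory of $\md A$ can be. If $A$ is hereditary, the Euler form shows
that such a subcategory has at most $n$ simple objects. We shall see that
in global dimension two it can already have infinitely many.

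\subsection{}

A \emph{brick} is a module whose endomorphism ring is a division ring, and
a \emph{semibrick} is a set of bricks with no non--zero maps between
distinct members. By a theorem of Ringel \cite{Ringel}, semibricks are
precisely the sets of simple objects of \emph{wide} subcategories of
$\md A$, that is, of full subcategories closed under kernels, cokernels
and extensions.

Asai proved that a semibrick which generates a functorially finite torsion
class has at most $n$ elements \cite{Asai}. In general a semibrick may be
infinite, as the modules of dimension vector $(1,1)$ over the Kronecker
algebra show. These modules move in a continuous family, however, and so
have self--extensions. One may ask whether an infinite semibrick must always
exhibit extensions of some kind.

\subsection{}\label{ss:question}

Call a semibrick $\cS$ \emph{$d$--orthogonal} if
$$\Ext^i_A(S,S')=0\qquad\text{for all $S,S'\in\cS$ and $1\leq i\leq d$,}$$
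the case $S=S'$ included. Thus a $1$--orthogonal semibrick is one which
consists of pairwise Ext--orthogonal rigid bricks.

Such semibricks occur in the proof by Mousavand and Paquette that an algebra
with infinitely many bricks has infinitely many which are not $\tau$--rigid
\cite{MP1}. For each $r\geq 4$, these authors exhibit an algebra with three
simple modules and a $1$--orthogonal semibrick of size $r$. The algebra
grows with $r$, and they ask the following \cite[\S 4]{MP1}.

\begin{quote}
Is every $1$--orthogonal semibrick over a finite--dimensional algebra
finite? If so, is there an upper bound for the sizes of these semibricks?
\end{quote}

\subsection{}\label{ss:intro main}

The answer is no, and it remains no if any given number of higher extension
groups is required to vanish as well.

\begin{thm}
Let $k$ be a field and $d\geq 1$.
\begin{enumerate}
\item There is a finite--dimensional $k$--algebra of global dimension $d+1$
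with an infinite $d$--orthogonal semibrick, all of whose members are stable
for one integral weight.
\item There is a finite--dimensional $k$--algebra with $d+2$ simple modules,
of global dimension $d+1$ and Loewy length $d+2$, with an infinite
$d$--orthogonal semibrick.
\item There is a finite--dimensional $k$--algebra with two simple modules
and an infinite $1$--orthogonal semibrick.
\end{enumerate}
In each case the bricks have endomorphism ring $k$.
\end{thm}

The global dimension in (1) and (2) cannot be lowered, nor can the number
of simple modules in (3). For $d=1$ and $k$ algebraically closed, the Loewy
length in (2) is also minimal.

\subsection{}

The bricks in (1) are built from the lattice simplices
$$\Delta_N=\{v\in\R_{\geq 0}^{D+1}:v_0+\cdots+v_D=N\},\qquad D=d+1.$$
We triangulate these in a translation invariant way, and label each lattice
point by the facets on which it lies. Up to translation only finitely many
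labelled cells occur, whatever the value of $N$. They are the vertices of
the quiver of an algebra $A_D$, and the cells of $\Delta_N$ form a basis
of an $A_D$--module $S_N$.

The groups $\Ext^*(S_N,S_M)$ split into contributions indexed by the ways of
sliding $\Delta_N$ across $\Delta_M$. Each contribution is the cohomology
of $\Delta_N$ with supports in the region where the two labellings agree.
This region is either empty or is itself a simplex. It contributes in degree
$0$ if it is all of $\Delta_N$, in degree $D$ if it is non--empty and misses
the boundary, and not at all otherwise.

\subsection{}

Several ingredients of the argument are borrowed. The identification of
extension groups over a poset with simplicial cohomology is classical (see,
for example, \cite{IZ}), and our calculation has the same shape as Demazure's
calculation of the cohomology of a line bundle on a toric variety
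\cite{Demazure}.

Parts (2) and (3) are deduced from (1) by embedding one module category as a
wide subcategory of another. Embeddings of this kind go back at least to
Neeman, Ranicki and Schofield \cite{NRS}, who realise any finitely presented
algebra, up to Morita equivalence, as a universal localisation of a
finite--dimensional one. Their theorem, applied to $U(\mathfrak{sl}_2)$ and
combined with Weyl's complete reducibility theorem, gives a second way of
answering the question in \ref{ss:question} in characteristic zero. We do
not use it below.

The question arose from work on the \emph{rigid--brick conjecture}, which
predicts that an algebra almost all of whose bricks are rigid has only
finitely many bricks \cite{MP1,MP2}. We do not settle that conjecture. Our
examples show that its analogue for wide subcategories of $\md A$ is false,
but the algebras themselves also possess continuous families of bricks.

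\subsection{}

The paper is organised as follows. Section \ref{se:bounds} fixes notation and
gives the upper bounds which show that our results are sharp. In Section
\ref{se:algebra} we define the algebras $A_D$ and the modules $S_N$. Their
extension groups are computed in Section \ref{se:ext}, and their stability is
proved in Section \ref{se:stability}. Section \ref{se:embeddings} constructs
the two embeddings which reduce the number of simple modules. The main theorem
is assembled in Section \ref{se:main}.

\section{Upper bounds for semibricks}\label{se:bounds}

This section records three situations in which an orthogonal semibrick is
necessarily finite. The arguments are standard.

\subsection{Conventions}\label{ss:conventions}

Throughout, $k$ is a field, algebras are finite--dimensional over $k$, and
$\md A$ is the category of finite--dimensional left $A$--modules. Products
of arrows are read from right to left.

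We often specify an algebra by a $k$--linear category with finitely many
objects, so that modules are covariant linear functors to vector spaces.
Suppose that every object has endomorphism ring $k$ and is assigned a
\emph{height} in $\{0,\ldots,m\}$, and that a non--zero morphism between
distinct objects strictly lowers the height. If a module is supported in
heights $\leq p$, then the kernel of its projective cover is supported in
heights $\leq p-1$. Such an algebra therefore has global dimension at most $m$.

\subsection{Three bounds}\label{ss:bounds}

\begin{prop}
Let $A$ be an algebra with $n$ simple modules and $\cS$ a $d$--orthogonal
semibrick over $A$, with $d\geq 1$.
\begin{enumerate}
\item If $A$ has global dimension at most $d$, then $|\cS|\leq n$.
\item If $n=1$, then $|\cS|\leq 1$.
\item If $k$ is algebraically closed and $\rad^2A=0$, then $|\cS|\leq 2n$.
\end{enumerate}
\end{prop}
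\begin{proof}
(1) The Euler form $\sum_i(-1)^i\dim\Ext^i(-,-)$ is a bilinear form on the
Grothendieck group $\Z^n$. Its matrix on the members of $\cS$ is diagonal with
non--zero entries, so their classes are linearly independent.

(2) Any non--zero module $M$ has the unique simple module both as a quotient
and as a submodule. The resulting endomorphism of $M$ is invertible only if
$M$ is simple.

(3) We may assume that $A$ is the path algebra of a quiver $Q$ modulo the
paths of length two. The separated quiver $\wt Q$ has vertices $i',i''$ for
each vertex $i$ of $Q$, and an arrow $i'\to j''$ for each arrow $i\to j$.
There is an exact functor $G$ from representations of $\wt Q$ to $\md A$ with
$G(V)_i=V_{i'}\oplus V_{i''}$. Choosing a complement to the radical of a
module $M$ at each vertex shows that $M\cong G(\wt M)$ for some $\wt M$.

An extension of $\wt M$ by $\wt N$ is given by linear maps
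$\eta_a\colon\wt M_{i'}\to\wt N_{j''}$, one for each arrow $a\colon i\to j$.
If its image under $G$ splits, then $\eta_a=ah_i-h_ja$ for some linear maps
$h_i\colon M_i\to N_i$. The component of this identity from $\wt M_{i'}$ to
$\wt N_{j''}$ involves only the diagonal blocks of $h_i$ and $h_j$, so the
original extension splits too.

The representations $\wt S$, $S\in\cS$, are therefore indecomposable, pairwise
non--isomorphic and without extensions. There are at most $2n$ of them, since
a rigid representation of an acyclic quiver with $2n$ vertices has at most
$2n$ non--isomorphic indecomposable summands \cite{Bongartz}.
\end{proof}

\section{The algebra of labelled cells}\label{se:algebra}

In this section we attach an algebra $A_D$ to each integer $D\geq 1$, and an
$A_D$--module $S_N$ to each integer $N\geq 1$.

\subsection{The Freudenthal triangulation}\label{ss:triangulation}

For $v=(v_0,\ldots,v_D)\in\R^{D+1}$, write $|v|=v_0+\cdots+v_D$. Given
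$N\in\Z$, let $H_N$ be the affine hyperplane $|v|=N$. The hyperplanes
$$v_i+v_{i+1}+\cdots+v_j=m,\qquad 0\leq i\leq j<D,\quad m\in\Z,$$
cut $H_N$ into simplices whose vertices are the points of $H_N\cap\Z^{D+1}$.
In the coordinates $p_j=v_0+\cdots+v_{j-1}$, $1\leq j\leq D$, this is the
familiar triangulation of $\R^D$ which divides each unit cube into $D!$
simplices \cite{Freudenthal}. We refer to its closed simplices, of any
dimension, as \emph{cells}. The following properties are immediate.
\begin{enumerate}
\item[(T1)] Translation by $s\in\Z^{D+1}$ maps the cells of $H_N$ bijectively
to those of $H_{N+|s|}$. Up to such translations there are finitely many cells.
\item[(T2)] On any cell, each coordinate $v_i$ takes its values in an interval
$[m,m+1]$ with $m\in\Z$.
\end{enumerate}
For $i=D$, property (T2) follows from $v_D=N-p_D$.

By (T2), any subset of $H_N$ defined by inequalities $v_i\geq b_i$ with
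$b_i\in\Z$ is a union of cells. In particular, this applies to the
$D$--dimensional simplex
$$\Delta_N=\{v\in H_N:v_i\geq 0\text{ for all }i\},\qquad N\geq 1.$$

\subsection{Types}\label{ss:types}

The \emph{label} of a lattice point $v\in\Delta_N$ is the set
$\ell(v)=\{i:v_i=0\}$.

\begin{defn}
Two cells $\sigma\subset\Delta_N$ and $\sigma'\subset\Delta_M$ have the same
\emph{type} if there is $s\in\Z^{D+1}$ such that $\sigma'=\sigma+s$ and
$\ell(v+s)=\ell(v)$ for every vertex $v$ of $\sigma$.
\end{defn}

The vector $s$ is then unique. Having the same type is an equivalence relation
on the cells of all the simplices $\Delta_N$, $N\geq 1$, and we denote the
type of $\sigma$ by $[\sigma]$. There are finitely many types, by (T1). If
$\sigma$ and $\sigma+s$ have the same type and $\rho$ is a face of $\sigma$,
then $\rho$ and $\rho+s$ also have the same type. Here and below, faces are
non--empty and a cell counts as a face of itself.

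\subsection{The algebra $A_D$}\label{ss:algebra}

Define a finite category $\cC$ whose objects are the types. A morphism is an
equivalence class of pairs $(\sigma,\rho)$, where $\rho$ is a face of $\sigma$
and
$$(\sigma,\rho)\sim(\sigma+s,\rho+s)\quad\text{whenever}\quad
[\sigma]=[\sigma+s].$$
Its source is $[\sigma]$ and its target is $[\rho]$.

No non--zero translation fixes a cell. Hence, given a morphism $f$ and any cell
$\sigma$ whose type is the source of $f$, there is a unique face $f\sigma$ of
$\sigma$ such that $(\sigma,f\sigma)$ represents $f$. By construction
\begin{equation}\label{eq:translate}
f(\sigma+s)=f\sigma+s\qquad\text{whenever }[\sigma]=[\sigma+s],
\end{equation}
so composition is well defined by the rule $(gf)\sigma=g(f\sigma)$. For each
cell $\sigma$, the map $f\mapsto f\sigma$ is a bijection
\begin{equation}\label{eq:lift}
\{\text{morphisms of $\cC$ with source }[\sigma]\}\longrightarrow
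\{\text{faces of }\sigma\}.
\end{equation}

\begin{defn}
The algebra $A_D$ is the category algebra of $\cC$ over $k$.
\end{defn}

Taking the height of a type to be its dimension, we see from
\ref{ss:conventions} that $A_D$ has global dimension at most $D$.

\subsection{The modules $S_N$}\label{ss:modules}

\begin{defn}
The $A_D$--module $S_N$ assigns to a type $t$ the vector space with basis the
cells of $\Delta_N$ of type $t$. A morphism $f$ acts on this basis by
$\sigma\mapsto f\sigma$.
\end{defn}

\begin{example}
For $D=1$, the simplex $\Delta_N$ is a path with $N$ edges. There are three
types of vertices, namely the two ends and the interior vertex, and four types
of edges, according to which ends they contain. For $D=2$ there are seven types
of vertices: three corners, three kinds of vertex interior to a side, and the
interior vertex.
\end{example}

\section{Extension groups}\label{se:ext}

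We now compute all the extension groups between the modules $S_N$. Fix integers
$N,M\geq 1$.

\subsection{Reduction to the face poset}\label{ss:adjunction}

Let $\cP$ be the category whose objects are the cells of $\Delta_N$, with a
unique morphism $\sigma\to\rho$ when $\rho$ is a face of $\sigma$. Taking types
defines a functor $\pi\colon\cP\to\cC$, and hence an exact restriction functor
$\pi^*$ from $A_D$--modules to representations of $\cP$. Let $\uk$ be the
constant representation of $\cP$ with value $k$.

\begin{lemma}
For any $A_D$--module $Y$ and any $i\geq 0$,
$$\Ext^i_{A_D}(S_N,Y)\cong\Ext^i_{\cP}(\uk,\pi^*Y).$$
\end{lemma}
\begin{proof}
For a representation $F$ of $\cP$, set
$$(\pi_!F)(t)=\bigoplus_{\sigma\subset\Delta_N,\ [\sigma]=t}F(\sigma),$$
and let a morphism $f$ act through the maps $F(\sigma)\to F(f\sigma)$. This
defines an exact functor with $\pi_!\uk=S_N$. A homomorphism $\pi_!F\to Y$ is a
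family of linear maps $F(\sigma)\to Y([\sigma])$ compatible with all the arrows
$\sigma\to f\sigma$. By \eqref{eq:lift} these are exactly the arrows of $\cP$,
so $\pi_!$ is left adjoint to $\pi^*$. Since both functors are exact, $\pi_!$
takes a projective resolution of $\uk$ to one of $S_N$, and the result follows.
\end{proof}

\subsection{Overlaps}\label{ss:overlaps}

If $Z\subset\Delta_N$ is a union of cells, let $\uk_Z\subset\uk$ be the
subrepresentation with value $k$ on the cells contained in $Z$ and $0$ on the
others.

Let $s\in\Z^{D+1}$ satisfy $|s|=M-N$, and put
$$b_i(s)=\begin{cases}
0&\text{if }s_i=0,\\
\max(1,1-s_i)&\text{if }s_i\neq 0.
\end{cases}$$
The \emph{overlap} determined by $s$ is the set
$$Z_s=\{v\in\Delta_N:v_i\geq b_i(s)\text{ for all }i\}.$$
It is a compact, convex union of cells, and is non--empty if and only if
$\sum_ib_i(s)\leq N$.

\begin{lemma}
There is a finite direct sum decomposition
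$$\pi^*S_M\cong\bigoplus_{|s|=M-N}\uk_{Z_s}.$$
\end{lemma}
\begin{proof}
Let $v$ be a lattice point of $\Delta_N$. The point $v+s$ lies in $\Delta_M$ and
has the same label as $v$ if and only if, for each $i$, the integers $v_i$ and
$v_i+s_i$ are both zero or both positive. When $s_i=0$ this is automatic. When
$s_i\neq 0$ they cannot both be zero, and the condition is $v_i\geq b_i(s)$.
Thus the condition on $v$ is that $v\in Z_s$.

It follows from (T1) and convexity that, for a cell $\sigma\subset\Delta_N$, the
translate $\sigma+s$ is a cell of $\Delta_M$ of type $[\sigma]$ if and only if
$\sigma\subset Z_s$. The space $(\pi^*S_M)(\sigma)=S_M([\sigma])$ therefore has
the basis
$$\{\sigma+s:|s|=M-N,\ \sigma\subset Z_s\}.$$
By \eqref{eq:translate}, the arrow $\sigma\to\rho$ sends $\sigma+s$ to $\rho+s$.
So the basis vectors belonging to a fixed $s$ span a copy of $\uk_{Z_s}$. Only
finitely many of these are non--zero because $\pi^*S_M$ is finite--dimensional.
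\end{proof}

\subsection{Cohomology with supports}\label{ss:supports}

\begin{lemma}
If $Z\subset\Delta_N$ is a union of cells, then
$$\Ext^i_{\cP}(\uk,\uk_Z)\cong H^i(\Delta_N,\Delta_N\setminus Z;k).$$
\end{lemma}
\begin{proof}
Let $P_\sigma$ be the projective representation of $\cP$ with value $k$ on the
faces of $\sigma$ and $0$ elsewhere, so that $\Hom(P_\sigma,F)=F(\sigma)$.
Consider the complex with terms
$$Q_p=\bigoplus_{\sigma_0\supsetneq\cdots\supsetneq\sigma_p}P_{\sigma_p}$$
and differential the alternating sum of the maps omitting one $\sigma_j$. Its
value at a cell $\rho$ is the chain complex of the order complex of the poset of
cells containing $\rho$. This order complex is a cone with apex $\rho$, so
$Q_\bullet$ is a projective resolution of $\uk$.

Now $\Hom(Q_\bullet,\uk)$ is the cochain complex of the barycentric subdivision
of $\Delta_N$. The subcomplex $\Hom(Q_\bullet,\uk_Z)$ consists of the cochains
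which vanish on all chains with $\sigma_p\not\subset Z$. Since $\sigma_p$ is the
smallest cell in the chain, these are the chains none of whose members lies in
$Z$. Hence
$$\Ext^i_{\cP}(\uk,\uk_Z)\cong H^i(\Delta_N,L;k),$$
where $L$ is the full subcomplex of the barycentric subdivision on the vertices
outside $Z$. The set $Z$ is itself a full subcomplex of that subdivision, so $L$
is a deformation retract of $\Delta_N\setminus Z$ (see, for example,
\cite[Lemma 70.1]{Munkres}).
\end{proof}

\subsection{The contribution of an overlap}\label{ss:contribution}

\begin{lemma}
Assume that $Z_s$ is non--empty, and write
$H^*_s=H^*(\Delta_N,\Delta_N\setminus Z_s;k)$.
\begin{enumerate}
\item If $s=0$, then $H_s^*$ is one--dimensional and lies in degree $0$.
\item If all the $s_i$ are non--zero, then $H_s^*$ is one--dimensional and lies
in degree $D$.
\item In all other cases $H_s^*=0$.
\end{enumerate}
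\end{lemma}
\begin{proof}
(1) In this case $Z_s=\Delta_N$.

(2) Here every $b_i(s)$ is positive, so $Z_s$ is a compact convex subset of the
interior of $\Delta_N$. Pushing outwards along the rays from a point of $Z_s$
gives a deformation retraction of $\Delta_N\setminus Z_s$ onto the boundary of
$\Delta_N$. Thus $H^*_s$ is the cohomology of a $D$--ball relative to its
boundary.

(3) The set $I=\{i:s_i\neq 0\}$ is non--empty, and there is an index $j\notin I$.
The complement of $Z_s$ is the union of the convex sets
$$\{v\in\Delta_N:v_i<b_i(s)\},\qquad i\in I.$$
Since $b_i(s)\geq 1$ for $i\in I$, each of these contains the corner of
$\Delta_N$ at which $v_j=N$. Their union is therefore star--shaped, and the
inclusion $\Delta_N\setminus Z_s\subset\Delta_N$ is a homotopy equivalence.
\end{proof}

\subsection{The extension groups}\label{ss:ext}

Let $e(N,M)$ be the number of vectors $s\in(\Z\setminus\{0\})^{D+1}$ such that
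$$|s|=M-N\qquad\text{and}\qquad\sum_{i=0}^D\max(1,1-s_i)\leq N.$$

\begin{thm}
For all $N,M\geq 1$,
$$\dim\Ext^i_{A_D}(S_N,S_M)=\begin{cases}
1&\text{if $i=0$ and $N=M$,}\\
e(N,M)&\text{if }i=D,\\
0&\text{otherwise.}
\end{cases}$$
\end{thm}
\begin{proof}
By Lemmas \ref{ss:adjunction}, \ref{ss:overlaps} and \ref{ss:supports},
$$\Ext^i_{A_D}(S_N,S_M)\cong
\bigoplus_{|s|=M-N}H^i(\Delta_N,\Delta_N\setminus Z_s;k).$$
The summands for which $Z_s$ is empty vanish, and the rest are given by Lemma
\ref{ss:contribution}. The vector $s=0$ occurs precisely when $N=M$.
\end{proof}

\begin{example}
Take $D=1$ and $N=M\geq 2$. The relevant vectors are $s=(a,-a)$ with $a\neq 0$
and $2-N\leq a\leq N-2$, so $e(N,N)=2(N-2)$. This agrees with the Euler form of
the hereditary algebra $A_1$, whose value on $S_N$ is
$$4+(N-1)^2+(N-2)^2-2N-2(N-1)(N-2)=1-2(N-2).$$
\end{example}

\begin{remark}
Cubes would not serve in place of simplices. If a cube is slid along itself in
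the direction of an edge, the overlap is a slab whose complement has two
components, and this produces a self--extension.
\end{remark}

\section{Stability}\label{se:stability}

We show in this section that the modules $S_N$ are stable for a weight which
does not depend on $N$.

\subsection{The weight}\label{ss:weight}

A \emph{weight} for $A_D$ is an integer valued function $\theta$ on the set of
types. For a module $Y$ we put $\theta(Y)=\sum_t\theta(t)\dim Y(t)$. Following
King \cite{King}, up to a choice of sign, a non--zero module $S$ is
\emph{$\theta$--stable} if $\theta(S)=0$ and $\theta(Y)<0$ for all submodules
$0\neq Y\subsetneq S$.

Given a cell $\sigma\subset\Delta_N$, let $\alpha(\sigma)$ be the number of its
faces of codimension one, and $\beta(\sigma)$ the number of cells of $\Delta_N$
of which it is a face of codimension one.

\begin{lemma}
The numbers $\alpha(\sigma)$ and $\beta(\sigma)$ depend only on the type of
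$\sigma$.
\end{lemma}
\begin{proof}
This is clear for $\alpha$. Suppose that $\sigma\subset\Delta_N$ and
$\sigma+s\subset\Delta_M$ have the same type, and let $\tau$ be a cell of $H_N$
containing $\sigma$. By (T1), it is enough to show that each coordinate $v_i$ is
non--negative on $\tau$ if and only if it is non--negative on $\tau+s$.

If $v_i$ vanishes at some vertex of $\sigma$, then $s_i=0$ and there is nothing
to prove. Otherwise $v_i\geq 1$ at the vertices of both $\sigma$ and $\sigma+s$,
and (T2) shows that $v_i\geq 0$ on both $\tau$ and $\tau+s$.
\end{proof}

We may therefore define a weight by
$\theta([\sigma])=\alpha(\sigma)-\beta(\sigma)$.

\subsection{Stability of $S_N$}\label{ss:stable}

The proof of the next result uses the usual device of passing to leading terms.

\begin{prop}
The module $S_N$ is $\theta$--stable for every $N\geq 1$.
\end{prop}
\begin{proof}
Order the cells of $\Delta_N$ of each given type by declaring that
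$\sigma<\sigma+s$ when $s$ is lexicographically positive. This is a total order,
and by \eqref{eq:translate} the map $\sigma\mapsto f\sigma$ is strictly
increasing for every morphism $f$.

Let $Y\subset S_N$ be a submodule. The \emph{leading cell} of a non--zero vector
of $Y(t)$ is the largest cell occurring in it. Let $\Sigma$ be the set of all
leading cells, as $t$ varies. By Gaussian elimination, $\Sigma$ contains exactly
$\dim Y(t)$ cells of type $t$. If $y$ has leading cell $\sigma$, then $fy$ is
non--zero with leading cell $f\sigma$. Hence $\Sigma$ is closed under taking
faces, by \eqref{eq:lift}.

Call $(\tau,\sigma)$ an \emph{incidence} if $\tau$ is a cell of $\Delta_N$ and
$\sigma$ is a face of $\tau$ of codimension one. In the sum
$$\theta(Y)=\sum_{\sigma\in\Sigma}\big(\alpha(\sigma)-\beta(\sigma)\big)$$
the incidences with both members in $\Sigma$ cancel, and there are none with
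$\tau\in\Sigma$ and $\sigma\notin\Sigma$. Thus $-\theta(Y)$ is the number of
incidences with $\tau\notin\Sigma$ and $\sigma\in\Sigma$. Any two cells of
$\Delta_N$ are joined by a chain of incidences, so this number is zero if and
only if $\Sigma$ is empty or contains every cell, that is, if and only if $Y=0$
or $Y=S_N$.
\end{proof}

\section{Reducing the number of simple modules}\label{se:embeddings}

The algebra $A_D$ has one simple module for each type. In this section we embed
the modules over an arbitrary algebra $\Lambda$ into those over an algebra with
few simple modules, without changing the extension groups in low degrees.

\subsection{The algebra $T_m(\Lambda)$}\label{ss:T}

For $m\geq 1$, let $T_m(\Lambda)$ be the algebra of the $k$--linear category with
objects $0,\ldots,m$ and
$$\Hom(i,j)=\begin{cases}
\Lambda&\text{if }i<j,\\
k&\text{if }i=j,\\
0&\text{if }i>j,
\end{cases}$$
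composition being given by multiplication. It has $m+1$ simple modules and Loewy
length $m+1$, and its global dimension is at most $m$ by \ref{ss:conventions}.
A $\Lambda$--module $Y$ defines a $T_m(\Lambda)$--module $Y^{(m)}$ which takes
the value $Y$ at every object.

\begin{prop}
For $Y,Y'\in\md\Lambda$ and $0\leq i<m$, the exact functor $Y\mapsto Y^{(m)}$
gives rise to isomorphisms
$$\Ext^i_\Lambda(Y,Y')\cong\Ext^i_{T_m(\Lambda)}(Y^{(m)},Y'^{(m)}).$$
\end{prop}
\begin{proof}
The components of a homomorphism $Y^{(m)}\to Y'^{(m)}$ commute with the morphisms
$1\in\Lambda$, so they are all equal. They are $\Lambda$--linear because
$m\geq 1$. This proves the case $i=0$, and hence the case $m=1$.

We proceed by induction on $m\geq 2$. Let $P$ be the projective module
$\Hom(0,-)$, and let $\Omega$ be the kernel of the action map
$\Lambda\otimes_kY\to Y$. There are exact sequences
$$0\to\Omega\to\Lambda\otimes_kY\to Y\to 0,\qquad
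0\to K\to P\otimes_kY\to Y^{(m)}\to 0,$$
where $K$ vanishes at the object $0$ and restricts to $\Omega^{(m-1)}$ on the
objects $1,\ldots,m$. Extension by zero from these objects is exact and is left
adjoint to restriction. By induction, therefore,
$$\Ext^j_{T_m(\Lambda)}(K,Y'^{(m)})\cong
\Ext^j_{T_{m-1}(\Lambda)}(\Omega^{(m-1)},Y'^{(m-1)})\cong
\Ext^j_\Lambda(\Omega,Y')$$
for $0\leq j<m-1$. Dimension shifting gives the result for $2\leq i<m$. For $i=1$,
both sides are identified with the cokernel of the map
$\Hom_k(Y,Y')\to\Hom_\Lambda(\Omega,Y')$ which sends $h$ to the restriction of
$a\otimes y\mapsto ah(y)$.
\end{proof}

\subsection{The algebra $B(\Lambda)$}\label{ss:B}

Assume that $\dim\Lambda=g+1\geq 2$, and fix a basis $1,w_1,\ldots,w_g$ of
$\Lambda$. Consider the quiver with vertices $1,2$ and arrows
$$r(w)\colon 1\to 1,\qquad x(w)\colon 1\to 2,\qquad y_i\colon 2\to 1,$$
where $w$ runs through the basis and $1\leq i\leq g$. We extend $r$ and $x$
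linearly to all $w\in\Lambda$, and abbreviate
$$q=r(1),\qquad z=x(1),\qquad x_i=x(w_i),\qquad c=y_1x_1.$$
Let $B(\Lambda)$ be the quotient of the path algebra by the relations
\begin{gather}
r(w)r(w')=0,\qquad x(w)y_i=0,\qquad y_ix(w)r(w')=0,\label{eq:R1}\\
y_iz=0,\qquad y_ix_j=\delta_{ij}\,c,\label{eq:R2}\\
x(w)r(w')=z\,r(ww'),\label{eq:R3}
\end{gather}
for $w,w'\in\Lambda$ and $1\leq i,j\leq g$. By \eqref{eq:R1}, every non--zero path
is a subpath of one of the form $x(w)r(w')y_ix(w'')$. Since all relations are
combinations of paths of length at least two, $B(\Lambda)$ is a
finite--dimensional algebra with two simple modules.

To a $\Lambda$--module $U$ we attach the representation $F(U)$ with
$F(U)_1=U^3$ and $F(U)_2=U^g\oplus U$ given by
\begin{align*}
r(w)(u,u',u'')&=(0,0,wu'),\\
x(w)(u,u',u'')&=(\lambda_1u,\ldots,\lambda_gu;\,wu''),\\
y_i(u_1,\ldots,u_g;u)&=(0,u_i,0),
\end{align*}
where $w=\lambda_0+\sum_i\lambda_iw_i$. The relations
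\eqref{eq:R1}--\eqref{eq:R3} hold by inspection, so we obtain an exact functor
$F\colon\md\Lambda\to\md B(\Lambda)$.

\subsection{The image of $F$}\label{ss:image}

\begin{lemma}
A $B(\Lambda)$--module $E$ is isomorphic to $F(U)$ for some $\Lambda$--module $U$
of dimension $n$ if and only if
\begin{equation}\label{eq:open}
\dim E_1=3n,\qquad\dim E_2=(g+1)n,\qquad\rank(zqc\colon E_1\to E_2)\geq n.
\end{equation}
\end{lemma}
\begin{proof}
On $F(U)$ we have $zqc(u,u',u'')=(0;u)$, so the conditions are necessary.

Conversely, assume \eqref{eq:open} and choose a subspace $U\subset E_1$ of
dimension $n$ on which $zqc$ is injective. The relations \eqref{eq:R1} give
$$c^2=0,\qquad c\,r(w)=0,\qquad q\,r(w)=0,\qquad x(w)\,c=0.$$
If $u+cu'+qcu''=0$ with $u,u',u''\in U$, then applying $c$ gives $u=0$, applying
$q$ gives $u'=0$, and so $u''=0$. Similarly, applying the $y_j$ to a relation
$\sum_ix_iu_i+zqcu=0$ and using \eqref{eq:R2} shows that all its terms vanish.
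Counting dimensions, we find that
\begin{equation}\label{eq:split}
E_1=U\oplus cU\oplus qcU,\qquad E_2=x_1U\oplus\cdots\oplus x_gU\oplus zqcU,
\end{equation}
each summand being an isomorphic image of $U$. The same calculations show that
$\Ker c\cap\Ker q=qcU$ and $\bigcap_j\Ker y_j=zqcU$. Consequently
\begin{equation}\label{eq:images}
r(w)E_1\subset qcU\qquad\text{and}\qquad zE_1\subset zqcU.
\end{equation}

We next improve the choice of $U$. By \eqref{eq:images}, for $u\in U$ there are
unique $u',u''\in U$ with $qu=qcu'$ and $zu=zqcu''$. The vector
$\tilde u=u-cu'-qcu''$ depends linearly on $u$ and satisfies $q\tilde u=0$,
$z\tilde u=0$ and $c\tilde u=cu$. Replacing $U$ by the space of the $\tilde u$,
we may assume that $qU=0$ and $zU=0$.

For $u\in U$, relation \eqref{eq:R3} now gives $z\,r(w)u=x(w)qu=0$. Since $r(w)u$
lies in $qcU$, on which $z$ is injective, it follows that $r(w)U=0$.

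By \eqref{eq:images} we may define $w\cdot u\in U$ by
\begin{equation}\label{eq:action}
r(w)\,cu=qc\,(w\cdot u).
\end{equation}
Clearly $1\cdot u=u$. Relation \eqref{eq:R3} gives $x(w)\,qcu=zqc\,(w\cdot u)$,
and then
$$zqc\,\big(w\cdot(w'\cdot u)\big)=x(w)r(w')\,cu=z\,r(ww')\,cu
=z qc\,\big((ww')\cdot u\big).$$
Thus $U$ is a $\Lambda$--module. These formulae, together with \eqref{eq:R1} and
\eqref{eq:R2}, determine the action of every arrow on every summand in
\eqref{eq:split}, and identify $E$ with $F(U)$.
\end{proof}

\subsection{Comparison of extensions}\label{ss:F}

\begin{prop}
The functor $F$ induces isomorphisms on $\Hom$ and on $\Ext^1$.
\end{prop}
\begin{proof}
The first summand $U$ of $F(U)_1$ is $\Ker q\cap\Ker z$, and it generates $F(U)$.
A homomorphism $F(U)\to F(U')$ therefore restricts to a linear map $U\to U'$ and is
determined by it. This map is $\Lambda$--linear by \eqref{eq:action}. Hence $F$ is
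fully faithful.

In a short exact sequence of $B(\Lambda)$--modules, the rank of $zqc$ on the middle
term is at least the sum of its ranks on the outer terms. By Lemma \ref{ss:image},
the essential image of $F$ is therefore closed under extensions. Since $F$ is exact
and fully faithful, it follows that it is bijective on $\Ext^1$.
\end{proof}

\section{Infinite orthogonal semibricks}\label{se:main}

We can now prove the results announced in the Introduction.

\subsection{}\label{ss:main}

The following is Theorem \ref{ss:intro main} in explicit form.

\begin{thm}
Let $k$ be a field, $d\geq 1$ and $A=A_{d+1}$.
\begin{enumerate}
\item The algebra $A$ has global dimension $d+1$, and $\{S_N\}_{N\geq 1}$ is an
infinite $d$--orthogonal semibrick of $\theta$--stable $A$--modules.
\item The algebra $T_{d+1}(A)$ has $d+2$ simple modules, global dimension $d+1$ and
Loewy length $d+2$, and $\{S_N^{(d+1)}\}_{N\geq 1}$ is an infinite $d$--orthogonal
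semibrick over it.
\item The algebra $B(A_2)$ has two simple modules, and $\{F(S_N)\}_{N\geq 1}$ is an
infinite $1$--orthogonal semibrick over it.
\end{enumerate}
All these bricks have endomorphism ring $k$.
\end{thm}
\begin{proof}
(1) Theorem \ref{ss:ext} with $D=d+1$ shows that $\End(S_N)=k$, that
$\Hom(S_N,S_M)=0$ for $N\neq M$, and that $\Ext^i(S_N,S_M)=0$ for $1\leq i\leq d$.
Stability is Proposition \ref{ss:stable}. The global dimension of $A$ is at most
$d+1$ by \ref{ss:algebra}, and it cannot be smaller by Proposition
\ref{ss:bounds}(1).

(2) Apply Proposition \ref{ss:T} with $m=d+1$. The global dimension is again at most
$d+1$, with equality by Proposition \ref{ss:bounds}(1).

(3) This follows from (1) with $d=1$ and Proposition \ref{ss:F}.
\end{proof}

\subsection{Wide subcategories}

\begin{cor}
Over any field there is an algebra $B$ with two simple modules such that $\md B$
contains
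\begin{enumerate}
\item a semisimple wide subcategory with infinitely many simple objects;
\item for each $r\geq 1$, a functorially finite wide subcategory equivalent to
$\md k^r$.
\end{enumerate}
\end{cor}
\begin{proof}
Take $B=B(A_2)$. For any set of the bricks $F(S_N)$, the category of their finite
direct sums is closed under kernels and cokernels because they are Hom--orthogonal
with endomorphism ring $k$. It is closed under extensions because $\Ext^1$ vanishes
on it. Taking all the bricks gives (1). Taking $r$ of them gives (2), since the
additive closure of a single module is functorially finite.
\end{proof}

\begin{remark}
The subcategory in (1) has infinitely many bricks, all of them rigid, and only
finitely many of each dimension. The analogues for wide subcategories of the
rigid--brick conjecture and of the second brick--Brauer--Thrall conjecture
\cite{MP2} are therefore false. The conjectures themselves are not affected. For
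instance, an edge of $\Delta_N$ with both ends in the interior gives two parallel
arrows in the quiver of $A_D$, so $A_D$ has the Kronecker algebra as a quotient.
\end{remark}

\end{document}
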